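\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\cgot}{\mathfrak{c}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
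\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Formal geometric quantization without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma--Zhang and Paradan proved that the two quantizations of a Hamiltonian manifold with proper moment map agree. We prove this for an arbitrary moment map, as an identity in K-homology whose degree, in the proper case, is their theorem. The method also applies to Spin$^c$ manifolds, and it settles Landsman's conjecture on proper cocompact actions: the conjecture holds whenever the reduced space is non-empty, and it can fail otherwise.
\end{abstract}

\maketitle

{\small\tableofcontents}

A prequantized Hamiltonian manifold with proper moment map can be quantized in two ways. One may collect the quantizations of its symplectic quotients, or one may localize the index of its Dolbeault--Dirac operator at the critical set of the squared norm of the moment map. Ma and Zhang \cite{MaZ} and Paradan \cite{P2} showed that the results agree, which answered a conjecture of Vergne.

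The aim of this paper is to remove the properness hypothesis. The quotients and the pieces of the critical set may then be non-compact, so the two sides become K-homology classes rather than integers. Nothing is assumed about the manifold at infinity.

\section{Introduction and statement of results}

Let $K$ be a compact connected Lie group. We identify its Lie algebra $\kk$ with $\kk^*$ by an invariant scalar product. Let $(M,\Omega,\Phi)$ be a Hamiltonian $K$-manifold, prequantized by an equivariant Hermitian line bundle with connection $(L,\nabla)$. With $X_M(m)=\frac{d}{dt}e^{-tX}m|_{0}$, our conventions are those of \cite{P2}:
\begin{equation}\label{eq:kostant}
\mathcal L(X)-\nabla_{X_M}=i\langle\Phi,X\rangle,\qquad \nabla^2=-i\Omega,\qquad \iota(X_M)\Omega=-d\langle\Phi,X\rangle .
\end{equation}
Fix a maximal torus $T$ and a Weyl chamber. For a dominant weight $\mu\in\widehat K$, let $V_\mu$ be the irreducible representation with highest weight $\mu$, and put $M_\mu=\Phi^{-1}(K\mu)/K$. The critical set $Z$ of $\|\Phi\|^2$ is the zero set of the Kirwan vector field $m\mapsto\Phi(m)_M(m)$. It is the disjoint union of the sets $Z_\beta=Z\cap\Phi^{-1}(K\beta)$, with $\beta$ in the Weyl chamber.

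A compact piece $Z_\beta$ carries a generalized character $\Qc^\beta_K(M)$, the index of a transversally elliptic symbol defined near $Z_\beta$ \cite{P1}. A compact quotient $M_\mu$ has a quantization $\Qc(M_\mu)\in\Z$. It is the invariant part of $\Qc^0_K(M\times\overline{K\mu})$, and at a regular value it is the Riemann--Roch number of the orbifold $M_\mu$; see \cite{MS} and \cite[Section 2]{P2}. If $\Phi$ is proper, all these sets are compact, and one puts
$$
\Qc^\Phi_K(M)=\sum_\beta\Qc^\beta_K(M),\qquad \Qc^{-\infty}_K(M)=\sum_{\mu\in\widehat K}\Qc(M_\mu)\,V_\mu .
$$

\begin{theo}[\cite{MaZ,P2}]\label{theo:old}
If $\Phi$ is proper, then $\Qc^\Phi_K(M)=\Qc^{-\infty}_K(M)$.
\end{theo}

Hochs and Song \cite{HS1} extended this theorem to Spin$^c$ manifolds, building on the work of Paradan and Vergne \cite{PV}, and in \cite{HS2} they gave a short proof for compact $Z$. Both results assume that the moment map is proper. K-homology and KK-theory have been used in \cite{S,LRS,R} to study the deformed index and the resulting equalities of integers.

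\medskip

From now on $\Phi$ is \textbf{arbitrary}. For a second countable locally compact space $Y$, let $\K_0(Y)=KK(C_0(Y),\C)$. This group is covariant for proper maps. In particular, a compact $Y$ has a degree map $\deg:\K_0(Y)\to\Z$. Put
$$
B_\mu=\{\eta\in\kk\ \vert\ \|\eta\|^2\le(\eta,\xi)\ \text{for some}\ \xi\in K\mu\},\qquad X_\mu=\Phi^{-1}(B_\mu).
$$
Thus $B_\mu$ is the union of the closed balls with diameters $[0,\xi]$, $\xi\in K\mu$. In Section \ref{sec:classes} we construct two classes.
\begin{enumerate}
\item[$\bullet$] The class $\Qb^\Phi_\mu(M)\in\K_0((Z\cap X_\mu)/K)$ is the $V_\mu$-isotypic part of the Dolbeault--Dirac operator, localized by the Kirwan vector field. If $\Phi$ is proper, its degree is the multiplicity of $V_\mu$ in $\Qc^\Phi_K(M)$.
\item[$\bullet$] The class $\Qb(M_\mu)\in\K_0(M_\mu)$ depends only on a neighborhood of $\Phi^{-1}(K\mu)$. If $\mu$ is a regular value, it is the class of the Dolbeault--Dirac operator of the prequantized orbifold $M_\mu$. If $M_\mu$ is compact, singular or not, its degree is $\Qc(M_\mu)$.
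\end{enumerate}
Our main result is the following.

\begin{theo}\label{theo:main}
For every prequantized Hamiltonian $K$-manifold $M$ and every $\mu\in\widehat K$, the classes $\Qb^\Phi_\mu(M)$ and $\Qb(M_\mu)$ have the same image in $\K_0(X_\mu/K)$.
\end{theo}

Taking degrees gives a numerical statement which contains Theorem \ref{theo:old}.

\begin{coro}\label{coro:num}
If $\Phi^{-1}(B_\mu)$ is compact, the multiplicity of $V_\mu$ in the finite sum $\sum_{\beta\in B_\mu}\Qc^\beta_K(M)$ equals $\Qc(M_\mu)$. A compact $Z_\beta$ with $\beta\notin B_\mu$ contributes nothing to the multiplicity of $V_\mu$.
\end{coro}

The numerical equality can fail as soon as properness is lost over one interior point of $B_\mu$, even when both sides are finite (Section \ref{sec:sharp}). So some change of coefficients, such as the one in Theorem \ref{theo:main}, is necessary.

\medskip

Our method does not require the group to be compact. Let a unimodular Lie group $G$ act properly on a prequantized Hamiltonian manifold $M$, with $M/G$ compact, and let $D_L$ be the Dolbeault--Dirac operator. Landsman's conjecture, also called the Hochs--Landsman conjecture (\cite{L}, \cite[Conjecture 1.1]{HL}), says that
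\begin{equation}\label{eq:landsman}
\dim(\ker D_L^+)^G-\dim(\ker D_L^-)^G=\Qc(M_0)
\end{equation}
when $0$ is a regular value of $\Phi$. The left side was first defined by the assembly map; the expression used here is due to Mathai, Zhang and Bunke \cite[Section 2 and Appendix]{MZ}.

Hochs and Landsman treated groups with a cocompact discrete normal subgroup. Mathai and Zhang \cite{MZ} proved (\ref{eq:landsman}) when $\g$ has an $\Ad(G)$-invariant scalar product, and for general $G$ after replacing $L$ by a high power. Hochs and Mathai \cite{HM} extended the latter result to certain non-cocompact actions. We decide the conjecture for $L$ itself.

\begin{theo}\label{theo:landsman}
Let a unimodular Lie group $G$ act properly and cocompactly on a prequantized Hamiltonian manifold $M$.
\begin{enumerate}
\item If $\Phi^{-1}(0)\neq\emptyset$, then the identity component of $G$ is compact and (\ref{eq:landsman}) holds. This includes the case where $0$ is a singular value, with $\Qc(M_0):=\deg\Qb(M_0)$.
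\item If $\Phi^{-1}(0)=\emptyset$, then (\ref{eq:landsman}) can fail. For $\mathrm{PSL}_2(\R)$ acting on the hyperbolic plane, prequantized by its canonical bundle, the left side is $-1$.
\end{enumerate}
\end{theo}

The paper is arranged as follows.
\begin{enumerate}
\item[$\bullet$] Section \ref{sec:classes} constructs the classes. Its main point is Theorem \ref{theo:local}, a local estimate for an arbitrary Clifford module, proper action and equivariant map $M\to\g$. For the symplectic moment map of a compact group such an estimate is due to Tian and Zhang \cite{TZ}. The function $d$ which governs it comes from \cite{PV}, and it appears analytically in \cite{HS1}. Witten's deformation is used in \cite{LWWX} to localize the K-homology class of the de Rham operator.
\item[$\bullet$] Section \ref{sec:proof} proves Theorem \ref{theo:main}, without using Theorem \ref{theo:old}. We follow the linear path of maps on $M\times\overline{K\mu}$ that occurs in \cite{HS1,HS2}. The local estimate makes it unnecessary to control its zeros at infinity.
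\item[$\bullet$] Section \ref{sec:other} gives the Spin$^c$ version of Theorem \ref{theo:main} and proves Theorem \ref{theo:landsman}(1).
\item[$\bullet$] Section \ref{sec:examples} contains three examples, the last of which proves Theorem \ref{theo:landsman}(2).
\end{enumerate}

\section{Quantization classes of non-compact manifolds}\label{sec:classes}

In this section a unimodular Lie group $G$ acts properly on a manifold $M$. Metrics, connections, vector fields and subsets are $G$-invariant unless they are the fields $X_M$ or local frames. A closed set is \emph{cocompact} if its image in $M/G$ is compact.

\subsection{Deformed Dirac operators}

Choose a smooth function $\chi\geq0$ with $\int_G\chi(gm)\,dg=1$, whose support meets each cocompact set in a compact set. For a vector field $\zeta$ with cocompact support we have
\begin{equation}\label{eq:stokes}
\int_M\chi\,\dv\zeta=0 .
\end{equation}
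Indeed, the function $h=\zeta\chi$ satisfies $\int_Gh(gm)\,dg=0$. By unimodularity, $\int_Mh=\int_M\chi(m)\int_Gh(g^{-1}m)\,dg\,dm=0$.

Let $S$ be an equivariant graded Hermitian Clifford module on $M$, with $c(v)^2=-\|v\|^2$. Let $\Dc$ be the space of its smooth invariant sections with cocompact support, and let $H$ be the completion of $\Dc$ for $\|s\|^2=\int_M\chi|s|^2$. By a \emph{Dirac operator} $D$ we mean the sum of $\sum_kc(e_k)\nabla_{e_k}$, where $\nabla$ is a Clifford connection, and of an odd invariant Hermitian endomorphism. For a vector field $v$ and $t\ge1$, put
$$
D_t=D-it\,c(v),\qquad \Db_t=t^{-1/4}D_t .
$$
These operators are symmetric on $\Dc$, by (\ref{eq:stokes}).

\begin{defi}
The field $v$ is \emph{coercive} at $m$ if there are an invariant neighborhood $U$ of $m$ and $\epsilon>0$ such that $\|D_ts\|^2\geq\epsilon t\|s\|^2$ for all large $t$ and all $s\in\Dc$ supported in $U$. When all the data depend smoothly on $u\in[0,1]$, coercivity at $(m,u_0)$ means that this holds uniformly for $u$ near $u_0$.
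\end{defi}

We use the description of K-homology by E-theory \cite{HG}. Grade $C_0(\R)$ by parity, and let $\mathcal K$ be the algebra of compact operators on a separable graded Hilbert space. An \emph{asymptotic morphism}, that is, a graded $*$-homomorphism
$$
C_0(\R)\otimes C_0(Y)\longrightarrow C_b([1,\infty),\mathcal K)/C_0([1,\infty),\mathcal K),
$$
defines a class in $\K_0(Y)$. This class is additive and natural in $Y$. It does not change if the Hilbert space is enlarged, and it is invariant under homotopies, which are asymptotic morphisms with $C([0,1],\mathcal K)$ in place of $\mathcal K$. The class of a Dirac operator $D$ on a complete manifold or orbifold is given by $f\otimes a\mapsto f(t^{-1/4}D)a$. If $Y$ is a point and $A$ is an odd self-adjoint operator with compact resolvent, the class of $f\mapsto f(A)$ is the index of $A^+$.

\begin{prop}\label{prop:class}
Suppose that the metric is complete and that $v$ is coercive outside a closed set $Y$. Then $f\otimes a\mapsto f(\Db_t)a$ defines a class $[D,v]_Y\in\K_0(Y/G)$. This class is constant along any smooth family of complete data which is coercive on $(M\setminus Y)\times[0,1]$.
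\end{prop}

\begin{proof}
We treat a family at once. We identify the spaces $H$ for different metrics by means of the square root of the ratio of the volume densities. Each $\Db_t$ is essentially self-adjoint on $\Dc$, by the usual argument with cut-off functions of the distance to an orbit. Let $a$ be a smooth invariant function with cocompact support.

When $(t,u)$ stays in a compact set, the operators $a(\Db_t\pm i)^{-1}$ map the unit ball into a fixed compact subset of $H$. This follows from the elliptic estimate and Rellich's lemma. The resolvents are strongly continuous in $(t,u)$, because $\Dc$ is a common core. Strong convergence of a bounded family is uniform on compact sets, so $a(\Db_t\pm i)^{-1}$ is a norm continuous family of compact operators. Moreover, $\|[\Db_t,a]\|\le Ct^{-1/4}$. Hence the formula defines an asymptotic morphism on $C_0(\R)\otimes C_0(M/G)$, uniformly in $u$.

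Suppose that the support of $a$ misses $Y$. Coercivity and a partition of unity give $t^{1/2}\|as\|\le C(\|D_ts\|+\|s\|)$ for large $t$, uniformly in $u$. Therefore
\begin{equation}\label{eq:away}
\|as\|\le Ct^{-1/4}\|(\Db_t\pm i)s\|,\qquad s\in\Dc .
\end{equation}
So the morphism vanishes on the ideal $C_0(\R)\otimes C_0((M\setminus Y)/G)$, and it descends to $C_0(\R)\otimes C_0(Y/G)$.
\end{proof}

If $Y\subset Y'$, then $[D,v]_{Y'}$ is the image of $[D,v]_Y$. The family $uv$ shows that the image of $[D,v]_Y$ in $\K_0(M/G)$ is the undeformed class $[D]^G:=[D,0]_M$.

\subsection{The local estimate}

An equivariant map $\phi:M\to\g$ defines the vector field $\kappa_\phi(m)=\phi(m)_M(m)$. Let $m$ be a zero of $\kappa_\phi$, and put $\beta=\phi(m)\in\g_m$. Then $\beta$ acts on $T_mM$ by a skew endomorphism $b$. It preserves $Q=T_m(Gm)$ and $F=Q^\perp$, and we write $b_Q$, $b_F$ for the restrictions. The operator $\frac14\sum_kc(e_k)c(be_k)$ has commutator $c(bw)$ with $c(w)$. So $\beta$ acts on $S_m$ as
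\begin{equation}\label{eq:W}
\tfrac14\textstyle\sum_kc(e_k)c(be_k)+iW,
\end{equation}
where $W$ is Hermitian and commutes with Clifford multiplication. Write $|A|=(A^*A)^{1/2}$, and put
$$
d(m)=\min\operatorname{spec}W+\tfrac14\tr|b|-\tfrac12\tr|b_Q| .
$$

\begin{theo}\label{theo:local}
Let $\phi:M\to\g$ be any equivariant map, and let $\kappa=\kappa_\phi$.
\begin{enumerate}
\item If $(v,\kappa)>0$ at $m$, then $v$ is coercive at $m$.
\item If $\kappa(m)=0$ and $d(m)>0$, then $\kappa$ is coercive at $m$.
\end{enumerate}
In a smooth family, either hypothesis at $(m,u_0)$ gives coercivity at $(m,u_0)$.
\end{theo}

\begin{proof}
An endomorphism added to $D$ changes $\|D_ts\|$ locally by $O(\|s\|)$, so we may take $D=\sum_kc(e_k)\nabla_{e_k}$. Let $\mathsf m(X)$ be the endomorphism $\mathcal L(X)-\nabla_{X_M}$ of $S$. On invariant sections $\nabla_\kappa=-\mathsf m(\phi)$. Hence the anticommutator of $D$ and $-ic(\kappa)$ acts on $\Dc$ as the endomorphism
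$$
R=-i\textstyle\sum_kc(e_k)c(\nabla_{e_k}\kappa)-2i\,\mathsf m(\phi).
$$
The anticommutator of $D_t$ and $-ic(\kappa)$ is then $R+2t(v,\kappa)$. In case (1) this gives $C\|D_ts\|\,\|s\|\ge(\epsilon t-C)\|s\|^2$ for $s$ supported near $Gm$, which is more than we need.

In case (2) we have
\begin{equation}\label{eq:square}
\|D_ts\|^2=\|Ds\|^2+t^2\big\||\kappa|s\big\|^2+t\langle Rs,s\rangle .
\end{equation}
Let $A$ be the endomorphism $w\mapsto\nabla_w\kappa$ of $T_mM$. We claim that
\begin{equation}\label{eq:linear}
\tr|A|+R_m\ \geq\ 2d(m).
\end{equation}

We have $Aw=-bw+(d\phi(w))_M(m)$, and the last term lies in $Q$. Since $\kappa$ is invariant, $A$ vanishes on $Q$ and commutes with $G_m$. So, on $F\oplus Q$,
$$
A=\begin{pmatrix}-b_F&0\\ \ell&0\end{pmatrix},\qquad \ell\, b_F=b_Q\,\ell .
$$
At $m$ the endomorphism $\mathsf m(\beta)$ is (\ref{eq:W}), so $R_m=2W-i\sum_kc(e_k)c((A+\frac b2)e_k)$. The symmetric part of $A+\frac b2$ contributes to this sum only through its trace, which is zero. The skew part is $\frac12\Sigma$, where
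$$
\Sigma=\begin{pmatrix}-b_F&-\ell^*\\ \ell&b_Q\end{pmatrix}.
$$
Put $P_F=(\ell^*\ell-b_F^2)^{1/2}$ and $P_Q=(\ell\ell^*-b_Q^2)^{1/2}$. Then $|A|=P_F\oplus0$. The relation $\ell b_F=b_Q\ell$ cancels the off-diagonal blocks of $\Sigma^2$, so $|\Sigma|=P_F\oplus P_Q$. Computing in an eigenbasis of $|\Sigma|$, we find $\|\sum_kc(e_k)c(\Sigma e_k)\|\le\tr|\Sigma|$. Therefore
$$
\tr|A|+R_m\ \geq\ 2W+\tfrac12(\tr P_F-\tr P_Q).
$$
The isomorphism $\ell:(\ker\ell)^\perp\to(\ker\ell^*)^\perp$ intertwines $P_F$ with $P_Q$, and $|b_F|$ with $|b_Q|$. Also $P_F=|b_F|$ on $\ker\ell$, and $P_Q=|b_Q|$ on $\ker\ell^*$. It follows that
$$
\tr P_F-\tr P_Q=\tr|b_F|-\tr|b_Q|=\tr|b|-2\tr|b_Q| .
$$
The block $\ell$, which contains the derivative of $\phi$, has dropped out, and (\ref{eq:linear}) is proved.

Let $A=O|A|$ be the polar decomposition. The partial isometry $O$ commutes with $G_m$. By (\ref{eq:linear}) we can choose $0<\theta<1$ with $\theta\tr|A|+R_m>0$. Using a slice, extend $\theta O^*$ to an invariant endomorphism $\Theta$ of $TM$ near $Gm$, and put $\zeta=\Theta\kappa$. Then $\dv\zeta(m)=\theta\tr|A|$. By continuity, on an invariant neighborhood $U$ of $m$ with cocompact closure, and for parameters near $u_0$, we have
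$$
|\zeta|\le|\kappa|,\qquad \dv\zeta+\re R\geq2\epsilon>0 .
$$
Let $s\in\Dc$ be supported in $U$. Expanding $\|\nabla s+t\zeta^\flat\otimes s\|^2\geq0$ and applying (\ref{eq:stokes}) to $|s|^2\zeta$, we get
$$
\|\nabla s\|^2+t^2\big\||\kappa|s\big\|^2\geq t\langle(\dv\zeta)s,s\rangle .
$$
The Lichnerowicz formula gives $\|Ds\|^2\geq\|\nabla s\|^2-C\|s\|^2$. With (\ref{eq:square}) we obtain $\|D_ts\|^2\geq(2\epsilon t-C)\|s\|^2$.
\end{proof}

Thus $\kappa_\phi$ is coercive outside
$$
Y_\phi=\{m\in M\ \vert\ \kappa_\phi(m)=0,\ d(m)\le0\}.
$$
This set is unchanged when the metric and the Clifford action are rescaled conformally. Any metric becomes complete after multiplication by $1+|dh|^2$, where $h$ is invariant and proper on $M/G$, and the same formula works in families. Two complete metrics in one conformal class are joined by a segment of complete metrics. So by Proposition \ref{prop:class} the following definition depends on no choice.

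\begin{defi}
For a closed set $Y\supset Y_\phi$, we put $[S,\phi]_Y=[D,\kappa_\phi]_Y\in\K_0(Y/G)$, computed with any complete conformal metric and any Dirac operator.
\end{defi}

\begin{prop}\label{prop:properties}
\begin{enumerate}
\item The class $[S_u,\phi_u]_Y$ is constant in a smooth family such that $Y_{\phi_u}\subset Y$ for all $u$.
\item Let $U$ be open, with $Y\cap U$ closed in $M$. Then the component of $[S,\phi]_Y$ in $\K_0((Y\cap U)/G)$ is $[S|_U,\phi|_U]_{Y\cap U}$.
\item Suppose that $G=K$, and that $Y$ and $\{\kappa_\phi=0\}$ are compact. Then $\deg[S,\phi]_Y$ is the invariant part of the index of the transversally elliptic symbol $w\mapsto c(w-\kappa_\phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Point (1) follows from Proposition \ref{prop:class} and Theorem \ref{theo:local}.

For (2), take $M$ complete. Choose on $U$ a complete conformal metric and a Dirac operator which agree with those of $M$ on a neighborhood $U'$ of $Y\cap U$. Let $\Db'_t$ be the resulting operator on the Hilbert space $H'\subset H$ of $U$. For $a$ with cocompact support in $U'$,
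$$
(\Db_t\pm i)^{-1}a-a(\Db'_t\pm i)^{-1}=-t^{-1/4}(\Db_t\pm i)^{-1}c(da)(\Db'_t\pm i)^{-1}
$$
on $H'$. This tends to zero, so the two asymptotic morphisms agree.

For (3), we may enlarge $Y$ so that it contains $\{\kappa_\phi=0\}$. By (1) we may multiply $\phi$ by a positive function which is admissible in the sense of \cite[Definition 2.6, Lemma 2.7]{B}. Then $|\kappa|^2/(1+|R|)\to\infty$ at infinity. Outside a compact set we get $t^2|\kappa|^2+t\re R\ge\frac t2|\kappa|^2$ for all $t\geq1$. In view of (\ref{eq:square}), the proof of Proposition \ref{prop:class} now applies also to functions $a$ which are constant near infinity. So $\Db_t$ has compact resolvent, norm continuous in $t$, and $f(\Db_t)(1-a)\to0$ when $a$ has compact support and equals $1$ near $Y$. The degree is therefore the class of $f\mapsto f(\Db_t)$. The homotopy $t\mapsto t^u$ identifies it with the index of $D_1^+$ on $H$. Finally, Braverman's theorem \cite[Theorem 5.5]{B} states that the equivariant $L^2$-index of this admissibly deformed operator equals the index of the symbol $c(w-\kappa_\phi)$.
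\end{proof}

\subsection{The class $\Qb^\Phi_\mu$}\label{sec:QPhi}

We first bound $d$ in the almost complex case. By (\ref{eq:kostant}), a moment map satisfies $\Omega(X_M,X'_M)=\langle\Phi,[X,X']\rangle$.

\begin{lem}\label{lem:d}
Let $S=\wedge_JTM\otimes L$, where $J$ is an orthogonal almost complex structure and $L$ is an equivariant line bundle. Let $\kappa_\phi(m)=0$, and let $\beta=\phi(m)$ act on $L_m$ by $iw$. Suppose that there are a $2$-form $\omega$ on $T_mM$ and an $\ad$-invariant scalar product on $\g$ such that
$$
\omega(x,Jx)\geq0\quad(x\in T_mM),\qquad\omega(X_M,X'_M)=(\beta,[X,X'])\quad(X,X'\in\g).
$$
Then $d(m)\geq w$.
\end{lem}

\begin{proof}
Let $i\alpha_j$ be the eigenvalues of $b$ on $(T_mM,J)$. The operator $W$ is a scalar. Taking traces in (\ref{eq:W}) gives $W=w+\frac12\sum\alpha_j$. Hence
$$
d(m)=w+\sum_{\alpha_j>0}\alpha_j-\tfrac12\tr|b_Q| .
$$
For $\alpha>0$ write $\ker(b^2+\alpha^2)=T^+_\alpha\oplus T^-_\alpha$, where $b=\pm\alpha J$ on $T^\pm_\alpha$. Let $Q_\alpha=Q\cap\ker(b^2+\alpha^2)$. On $T^-_\alpha$ we have $\omega(x,bx)\le0$. For $0\neq x=X_M(m)\in Q_\alpha$ we have $bx=[\beta,X]_M(m)\ne0$, so
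$$
\omega(x,bx)=(\beta,[X,[\beta,X]])=\|[\beta,X]\|^2>0 .
$$
Thus $Q_\alpha\cap T^-_\alpha=0$, and $\dim Q_\alpha\le\dim T^+_\alpha$. Multiplying by $\alpha/2$ and summing gives $\frac12\tr|b_Q|\le\sum_{\alpha_j>0}\alpha_j$.
\end{proof}

Let $M$ be a prequantized Hamiltonian $K$-manifold, let $J$ be compatible with $\Omega$, and let $S=\wedge_JTM\otimes L$. The eigenvalues of $-i\beta$ on $V_\mu^*$ are at least $-\max_{\xi\in K\mu}(\xi,\beta)$. So for the module $S\otimes V^*_\mu$ and the map $\phi=\Phi$, Lemma \ref{lem:d} gives
$$
d(m)\geq\|\Phi(m)\|^2-\max_{\xi\in K\mu}(\xi,\Phi(m)),\qquad m\in Z .
$$
Hence $Y_\Phi\subset Z\cap X_\mu$.

\begin{defi}
We put $\Qb^\Phi_\mu(M)=[S\otimes V_\mu^*,\Phi]_{Z\cap X_\mu}$.
\end{defi}

This class does not depend on $J$, by Proposition \ref{prop:properties}(1). The next fact is standard, and we check that it needs no properness.

\begin{lem}\label{lem:finite}
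The family $(Z_\beta)$ is locally finite. In particular, $Z\cap\Phi^{-1}(B)$ is open and closed in $Z$ for every invariant set $B\subset\kk$.
\end{lem}

\begin{proof}
On a compact invariant set only finitely many stabilizers $\mathfrak h=\tgot_m$ occur, and the set meets finitely many components of each $M^{\mathfrak h}$. Let $m\in Z$ with $\Phi(m)\in\tgot$. Then $\Phi(m)\in\mathfrak h=\tgot_m$, so $\Phi(m)$ equals its own projection to $\mathfrak h$. That projection of $\Phi$ is locally constant on $M^{\mathfrak h}$.
\end{proof}

Suppose that $Z_\beta$ is compact. By Proposition \ref{prop:properties}(2) and (3), the multiplicity of $V_\mu$ in $\Qc^\beta_K(M)$ is the degree of the component of $[S\otimes V_\mu^*,\Phi]_Z$ on $Z_\beta$. It vanishes if $\beta\notin B_\mu$. If $X_\mu$ is compact, we obtain
\begin{equation}\label{eq:degree}
\deg\Qb^\Phi_\mu(M)=\sum_{\beta\in B_\mu}\big[\Qc^\beta_K(M):V_\mu\big].
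\end{equation}

\subsection{The class of a symplectic quotient}\label{sec:quotient}

Let $M$ be a prequantized Hamiltonian $G$-manifold, with $S$ as above. Suppose that $\g$ has an $\ad$-invariant scalar product; it need not be $\Ad(G)$-invariant. The formula
$$
(X,X')_m=\int_G\chi(gm)\,(\Ad_gX,\Ad_gX')\,dg
$$
gives an equivariant family of $\ad$-invariant scalar products. For any such family, let $\phi(m)\in\g$ be dual to $\Phi(m)$. Lemma \ref{lem:d} gives $d(m)\geq(\phi(m),\phi(m))_m$, so $Y_\phi\subset\Phi^{-1}(0)$.

\begin{defi}\label{def:red}
We put $\Qb(M_0)=[S,\phi]_{\Phi^{-1}(0)}\in\K_0(M_0)$. For $G=K$ and $\mu\in\widehat K$, we put $\Qb(M_\mu)=\Qb((M\times\overline{K\mu})_0)\in\K_0(M_\mu)$.
\end{defi}

By Proposition \ref{prop:properties}, this class is independent of $J$ and of the family of scalar products, and it depends only on a neighborhood of the level set. If $M_\mu$ is compact, the same proposition and Lemma \ref{lem:finite} give
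\begin{equation}\label{eq:degree-red}
\deg\Qb(M_\mu)=\big[\Qc^0_K(M\times\overline{K\mu})\big]^K=\Qc(M_\mu).
\end{equation}

We now compute the class at a regular value. Let $S$ be any Clifford module. Suppose that $0$ is a regular value of an equivariant map $\phi:M\to\g$, and that $G$ acts locally freely on $P=\phi^{-1}(0)$. After shrinking $M$ around $P$, the action is locally free and $\kappa_\phi$ vanishes only on $P$.

Embed $E=P\times\g$ in $TP$ by $X\mapsto X_M$. Choose invariant splittings $TP=\Hc\oplus E$ and $TM|_P=TP\oplus E'$. Define $I:E\to E'$ by $d\phi(IX_M)=-X$; this identifies $E\oplus E'$ with $E_\C$. After a deformation of the metric and of the Clifford action, the three summands are orthogonal and $I$ is an isometry. Then
$$
S|_P=S_0\hot\wedge E_\C
$$
for a Clifford module $S_0$ over $\Hc$, which descends to the orbifold $P/G$.

\begin{prop}\label{prop:regular}
The class $[S,\phi]_P$ is the class of the Dirac operator of $S_0/G$ on $P/G$. In particular, at a regular value, $\Qb(M_0)$ and $\Qb(M_\mu)$ are the Dolbeault--Dirac classes of the prequantized quotients.
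\end{prop}

\begin{proof}
We use the harmonic oscillator as in \cite{TZ,HG}. Choose an equivariant tubular retraction $\pi$ onto $P$, with $\ker d\pi=E'$ along $P$. Then $(\pi,\phi)$ identifies a neighborhood of $P$ in $M$ with a neighborhood of the zero section in $E$, and $\phi(p,X)=X$.

We may take $P$ complete. Give $E$ a metric connection pulled back from $E/G\to P/G$, so that the $G$-orbits in $E$ are horizontal. The connection identifies $TE$ with $\pi^*(TM|_P)$. This gives a complete metric on $E$ and a Clifford module $\pi^*(S|_P)$. Along $P$ these data agree with those of $M$, so they are homotopic to them near $P$. By Proposition \ref{prop:properties}(1) and (2), we may compute on $E$.

Let $(e_j)$ be an orthonormal basis of a fiber $E_p$, with coordinates $x_j$. Then $\kappa_\phi=\sum x_je_j$, and the vertical vector $\partial_j$ corresponds to $-Ie_j$. On $\wedge E_\C$ we have $c(e_j)=\varepsilon_j-\iota_j$ and $c(Ie_j)=i(\varepsilon_j+\iota_j)$, where $\varepsilon_j$ and $\iota_j$ are the exterior and interior products. Covariant derivatives along the orbits act on invariant sections as endomorphisms. So we may choose the Dirac operator in such a way that, on $\Dc$,
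$$
D_t=\widetilde D_0+1\hot\mathcal B_t,\qquad \mathcal B_t=-i\sum_j\big(\varepsilon_j(\partial_j+tx_j)+\iota_j(\partial_j-tx_j)\big).
$$
Here $\widetilde D_0$ is the Dirac operator $D_0$ of $S_0/G$, twisted by the Hilbert bundle with fibers $L^2(E_p,\wedge E_{p,\C})$.

The operator $\mathcal B_t$ is invariant under the orthogonal group. Hence it is parallel, and the two terms of $D_t$ anticommute. The kernel of $\mathcal B_t$ is spanned by the parallel section $e^{-t|x|^2/2}$, of degree zero, and $\mathcal B_t^2\geq2t$ on its orthogonal complement. Let $j_t$ be the isometry given by multiplication by the normalized Gaussian. Then $f(\Db_t)-j_tf(t^{-1/4}D_0)j_t^*\to0$. Since the Gaussian concentrates on $P$, we also have $aj_t-j_t\,a|_P\to0$. So the class is represented by
$$
f\otimes a\mapsto j_t\,f(t^{-1/4}D_0)\,a|_P\,j_t^* .
$$
The homotopy $j_{t^u}$ replaces $j_t$ by the fixed isometry $j_1$. This proves the first assertion.

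In the symplectic case, near $P$, we may deform the family of scalar products linearly to $(X,X')_m=\Omega(X_M,JX'_M)$. The zero set of $\kappa_\phi$ remains $P$ during the deformation. Then (\ref{eq:kostant}) gives $d\phi(JX_M)=-X$ on $P$. Taking $E'=JE$ and $\Hc=(E\oplus JE)^\perp$, we find $I=J$ and $S_0=\wedge_J\Hc\otimes L|_P$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $\Oc=K\mu$, with the opposite of its usual K\"ahler structure and with the dual prequantum line bundle. Denote its symplectic form by $\Omega_\Oc$ and its Clifford module by $S_\Oc$. Its moment map is $\xi\mapsto-\xi$. By the Borel--Weil--Bott theorem, the kernel of its Dirac operator $D_\Oc$ is even and is isomorphic to $V^*_\mu$. On $M\times\Oc$ we consider the module $\widetilde S=S\hot S_\Oc$ and the maps
$$
\phi_u(m,\xi)=\Phi(m)-u\,\xi,\qquad 0\le u\le1 .
$$
Let $p:(M\times\Oc)/K\to M/K$ be the projection, which is proper. The theorem follows from two propositions. The first concerns $u=0$.

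\begin{prop}\label{prop:step1}
We have $p_*[\widetilde S,\phi_0]_{Z\times\Oc}=[S\otimes V_\mu^*,\Phi]_Z$ in $\K_0(Z/K)$.
\end{prop}

The second controls the whole path.

\begin{prop}\label{prop:step2}
We have $Y_{\phi_u}\subset X_\mu\times\Oc$ for all $u\in[0,1]$.
\end{prop}

By Proposition \ref{prop:step2}, $Y_{\phi_0}\subset(Z\cap X_\mu)\times\Oc$. By Lemma \ref{lem:finite}, $\K_0((Z\cap X_\mu)/K)$ is a direct summand of $\K_0(Z/K)$. So Proposition \ref{prop:step1} gives
$$
\Qb^\Phi_\mu(M)=p_*[\widetilde S,\phi_0]_{(Z\cap X_\mu)\times\Oc}.
$$
Propositions \ref{prop:step2} and \ref{prop:properties}(1) give
$$
p_*[\widetilde S,\phi_0]_{X_\mu\times\Oc}=p_*[\widetilde S,\phi_1]_{X_\mu\times\Oc}\quad\text{in}\quad\K_0(X_\mu/K).
$$
Since $\phi_1$ is the moment map of $M\times\Oc$, the right side is the image of $\Qb(M_\mu)$. This proves Theorem \ref{theo:main}. Corollary \ref{coro:num} then follows from (\ref{eq:degree}) and (\ref{eq:degree-red}).

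\subsection{Proof of Proposition \ref{prop:step1}}

Take a complete metric on $M$ and the product metric on $M\times\Oc$. Consider the invariant vector fields
$$
v_u(m,\xi)=\big(\kappa_\Phi(m),\ u\,\Phi(m)_\Oc(\xi)\big),\qquad0\le u\le1 .
$$
We have $v_1=\kappa_{\phi_0}$ and $(v_u,v_1)\geq|\kappa_\Phi|^2$. By Theorem \ref{theo:local}(1), this family is coercive outside $Z\times\Oc$. So we may compute with $v_0$. The left side of the proposition is then represented by $f\otimes a\mapsto f(\Db_{t,1})a$, where $a\in C_0(M/K)$ and
$$
\Db_{t,r}=t^{-1/4}\big(D_t\hot1+r^{-1}\,1\hot D_\Oc\big),\qquad0<r\le1 .
$$
These operators and the functions $a$ preserve the decomposition of the Hilbert space into
$$
H_0=\big(L^2(M,S)\otimes\ker D_\Oc\big)^K\quad\text{and}\quad H_1=\big(L^2(M,S)\otimes(\ker D_\Oc)^\perp\big)^K .
$$
On $H_0$ we obtain the morphism which defines $[S\otimes V_\mu^*,\Phi]_Z$.

On $H_1$ we let $r$ tend to $0$. The commutator $[\Db_{t,r},a]$ does not depend on $r$. The two terms of $\Db_{t,r}$ anticommute, so $\|\Db_{t,r}s\|\geq\|\Db_{t,1}s\|$. Hence (\ref{eq:away}) holds uniformly in $r$ when the support of $a$ misses $Z$. For the same reason $|\Db_{t,r}|\geq\epsilon\,t^{-1/4}r^{-1}$ on $H_1$, so $f(\Db_{t,r})\to0$ as $r\to0$, locally uniformly in $t$. We have thus a homotopy, on $C_0(\R)\otimes C_0(Z/K)$, from the $H_1$-part of the morphism to zero. \qed

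\subsection{Proof of Proposition \ref{prop:step2}}

The map $\phi_u$ is a moment map for $\omega_u=\Omega+u\,\Omega_\Oc$. For the product almost complex structure we have $\omega_u(x,Jx)\geq0$. So Lemma \ref{lem:d} applies for every $u\in[0,1]$. Let $(m,\xi)$ be a zero of $\kappa_{\phi_u}$, and put $\eta=\Phi(m)$. By (\ref{eq:kostant}), $\beta=\eta-u\xi$ acts on the fiber of the prequantum bundle of $M\times\Oc$ by $i(\eta-\xi,\beta)$. Therefore
$$
d(m,\xi)\geq(\eta-\xi,\ \eta-u\xi).
$$
If $d(m,\xi)\le0$, then $\eta$ lies in the closed ball with diameter $[u\xi,\xi]$. That ball is contained in the ball with diameter $[0,\xi]$, so $\eta\in B_\mu$. \qed

\begin{rem}
Let a countable group $\Gamma$ act properly on $M$ by automorphisms of the prequantum data, commuting with $K$. We may choose $J$, the complete metric and the connection to be $\Gamma$-invariant. The morphisms and homotopies of this section are then $\Gamma$-equivariant, so Theorem \ref{theo:main} holds in the equivariant E-theory of \cite{GHT}. If $X_\mu/\Gamma$ is compact, the assembly map turns it into an equality of higher indices in $K_0(C^*\Gamma)$.
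\end{rem}

\section{Other consequences of the local estimate}\label{sec:other}

\subsection{Spin$^c$ manifolds}

Let $S$ be an equivariant spinor bundle on an even-dimensional $K$-manifold $M$. A connection on its determinant line bundle defines a moment map by $\mathcal L(X)-\nabla_{X_M}=2i\langle\Phi,X\rangle$. In (\ref{eq:W}) we then have $W=\langle\Phi(m),\beta\rangle$. We define $Z$ and $M_\nu$ as before, and Lemma \ref{lem:finite} still holds.

Let $\rho$ be half the sum of the positive roots. For $\nu\in\tgot$, let $\rho_\nu$ be half the sum of the positive roots orthogonal to $\nu$. Fix $\mu\in\widehat K$, and put
$$
\lambda=\mu+\rho,\qquad A_\mu=\{\nu\in\tgot\ \vert\ \nu+\rho_\nu=\lambda\},\qquad X'_\mu=\{\|\Phi\|\le\|\lambda\|+\|\rho\|\}.
$$
The finite set $A_\mu$ parametrizes the ``ancestors'' of \cite{PV}.

\begin{theo}\label{theo:spinc}
No assumption is made on $\Phi$. The class $[S\otimes V^*_\mu,\Phi]_{Z\cap X'_\mu}$ is defined. Its image in $\K_0(X'_\mu/K)$ is the sum of the images of classes
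$$
\Qb_\mu(M_\nu)\in\K_0(M_\nu),\qquad\nu\in A_\mu,
$$
each of which depends only on a neighborhood of $\Phi^{-1}(K\nu)$. If the generic infinitesimal stabilizers are abelian, only $\nu=\lambda$ contributes. If $\lambda$ is a regular value, $\Qb_\mu(M_\lambda)$ is the Dirac class of the induced spinor bundle on $M_\lambda$.
\end{theo}

\begin{proof}
For a real vector space $F$ on which $\beta$ acts by a skew endomorphism $b$, write $\tau(F)=\frac14\tr|b|$. Then $\tau(\kk)=\frac12\sum_{\alpha>0}|(\alpha,\beta)|\le\|\rho\|\,\|\beta\|$. For $S\otimes V^*_\mu$ and $\beta=\Phi(m)$ this gives $d\geq\|\beta\|(\|\beta\|-\|\mu\|-\|\rho\|)$. Hence $Y_\Phi\subset Z\cap X'_\mu$.

Take $\Oc=K\lambda\simeq K/T$, with the opposite complex structure and with the line bundle of weight $-\mu$. Again $\ker D_\Oc=V^*_\mu$, and the Spin$^c$ moment map of $\Oc$ is $\xi\mapsto-\xi$. Define $\widetilde S$ and $\phi_u$ as in Section \ref{sec:proof}. Proposition \ref{prop:step1} holds with the same proof.

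A zero of $\kappa_{\phi_u}$ is conjugate to a point $(m,\lambda)$. There $\nu=\Phi(m)$ and $\beta=\nu-u\lambda$ lie in $\tgot$, and the stabilizer is contained in $T$. So
$$
d=(\nu-\lambda,\beta)+\tau(T_mM)-\tau(\kk).
$$
If $d\le0$, then $\|\beta\|\le(1-u)\|\lambda\|+\|\rho\|$, and so $m\in X'_\mu$. As in Section \ref{sec:proof}, the image of our class is therefore $p_*[\widetilde S,\phi_1]_{X'_\mu\times\Oc}$.

We locate $Y_{\phi_1}$ by the computation of \cite{PV}. Let $u=1$. Let $\Yc$ be the component through $m$ of the preimage under $\Phi$ of a small ball around $\nu$ in $\kk_\nu$. It is a $K_\nu$-submanifold, $K\Yc$ is open, and $T_mM\simeq\kk/\kk_\nu\oplus T_m\Yc$. Since $\tau(\kk_\nu)=(\rho_\nu,\lambda)=-(\rho_\nu,\beta)$, we get
$$
d=\|\beta+\rho_\nu\|^2+(\rho_\nu,\lambda-\rho_\nu)+\tau(T_m\Yc).
$$
The weight $\lambda$ is at least $1$ on every positive coroot, so $\lambda-\rho_\nu$ is dominant for $\kk_\nu$. All three terms are therefore non-negative. Thus $d\le0$ forces $\beta=-\rho_\nu$, that is, $\nu\in A_\mu$, and it forces $\rho_\nu$ to act trivially on $\Yc$.

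So $Y_{\phi_1}$ lies in the disjoint union of the closed sets $K(\Phi^{-1}(\nu)\times\{\lambda\})$, $\nu\in A_\mu$. We define $\Qb_\mu(M_\nu)$ as the image under $p$ of the corresponding component of $[\widetilde S,\phi_1]$. It is local by Proposition \ref{prop:properties}(2).

The ideal of $\kk_\nu$ generated by $\rho_\nu$ is $[\kk_\nu,\kk_\nu]$. At a point of $Y_{\phi_1}$ this ideal acts trivially on $\Yc$. If the generic stabilizers are abelian, this forces $\rho_\nu=0$ and $\nu=\lambda$. Finally, at a regular value the action is locally free, and Proposition \ref{prop:regular} applies to $\phi_1$.
\end{proof}

For proper $\Phi$, the degrees of the classes $\Qb_\mu(M_\nu)$ are the local indices which are evaluated in \cite{PV} and which enter the multiplicity formula of \cite{HS1}. For $\nu\neq\lambda$ we do not identify the classes themselves with Dirac classes.

\subsection{Proper actions of non-compact groups}

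Definition \ref{def:red} and the observation after Proposition \ref{prop:class} give at once the following statement, in which neither $M/G$ nor $M_0$ has to be compact.

\begin{theo}\label{theo:G}
Let a unimodular Lie group $G$ act properly on a prequantized Hamiltonian manifold $M$. If $\g$ has an $\ad$-invariant scalar product, then $[D_L]^G\in\K_0(M/G)$ is the image of $\Qb(M_0)$.
\end{theo}

When $M/G$ is compact, the degree of $[D_L]^G$ is the left side of (\ref{eq:landsman}). So Theorem \ref{theo:landsman}(1) follows from Theorem \ref{theo:G}, Proposition \ref{prop:regular} and the next result.

\begin{prop}\label{prop:rigid}
Let a unimodular Lie group $G$ act properly and cocompactly on a symplectic manifold $M$, with equivariant moment map $\Phi$. If $\Phi^{-1}(0)\neq\emptyset$, then the identity component $G^0$ is compact.
\end{prop}

\begin{proof}
Let $N$ be the nilradical of $G^0$, a closed connected subgroup. Let $C$ be the unique maximal compact subgroup of $N$, which is a torus. Both groups are normal in $G$, and $C$ is central in $G^0$.

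\emph{First step: $N=C$.} The set $X=\{\Phi|_\cgot=0\}$ is closed, invariant and non-empty. We take the deepest strata of the quotient $X/C$, in the sense of \cite{SL}. By cocompactness, the pair $(\dim C_m,|\pi_0(C_m)|)$ takes finitely many values on $X$. Let $X'\subset X$ be the set where it is maximal for the lexicographic order. The $C$-stabilizers of points near a given point $m$ are subgroups of $C_m$. So $X'$ is closed and $G$-invariant, and near $m\in X'$ it equals $X\cap M^{C_m}$. There it is the zero level of a free Hamiltonian action of $C/C_m$ on the symplectic manifold $M^{C_m}$.

Hence $M'=X'/C$ is a symplectic manifold; we keep only its components of one dimension $2n$. The group $G$ acts on $(M',\Omega')$ properly and cocompactly, with moment map induced by $\Phi$. The stabilizers in $N$ are compact and contain $C$, so $N/C$ acts freely.

Suppose that $N\neq C$. Orthogonal projection onto the $N$-orbits, for an invariant metric, gives a $G$-equivariant $1$-form $\vartheta$ on $M'$ with values in $\ngot/\cgot$, such that $\vartheta(\xi_{M'})=\xi$. The $1$-form $\alpha=\langle\Phi,\vartheta\rangle$ is well defined and invariant. For $\xi\in\ngot$ we have
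$$
\iota(\xi_{M'})d\alpha=-d\langle\Phi,\xi\rangle=\iota(\xi_{M'})\Omega' .
$$
So $\Omega'-d\alpha$ is everywhere degenerate, and $(\Omega'-d\alpha)^n=0$. Expanding, we find $\Omega'^n=d\gamma$ for an invariant form $\gamma$. Then (\ref{eq:stokes}) gives $\int_{M'}\chi\,\Omega'^n=0$, which is absurd.

\emph{Second step.} The radical $\mathfrak r$ of $\g$ satisfies $[\mathfrak r,\mathfrak r]\subset\ngot=\cgot$, and $\cgot$ is central. So $\mathfrak r$ is nilpotent, and $\mathfrak r=\cgot$. Thus $\g=\cgot\oplus\sgot$, where $\sgot=[\g,\g]$ is semisimple. Let $\mathsf B$ be the Killing form of $\sgot$. Since $G_m$ is compact, $\mathsf B$ is negative definite on the projection $\mathfrak h_m$ of $\g_m$ to $\sgot$.

Let $\psi:M\to\sgot$ be $\mathsf B$-dual to $\Phi|_\sgot$. The function $h=\mathsf B(\psi,\psi)$ is invariant, so it has a maximum. We have $dh=-2\iota(\kappa_\psi)\Omega$, so at a maximum point $\psi(m)\in\g_m$. It follows that $h\le0$ on $M$.

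Now take $m\in\Phi^{-1}(0)$. Since $\psi(m)=0$ and $h\le0$, the form $\mathsf B$ is non-positive on the image of $d_m\psi$. The image of $d_m\Phi$ is the annihilator of $\g_m$, so the image of $d_m\psi$ contains the $\mathsf B$-orthogonal $\mathfrak h_m^\perp$. Hence $\mathsf B\le0$ on $\sgot=\mathfrak h_m\oplus\mathfrak h_m^\perp$, and $\mathsf B$ is negative definite. By Weyl's theorem $\sgot$ generates a compact subgroup, and $G^0$ is the product of this subgroup and $C$.
\end{proof}

A group with compact identity component need not have an $\Ad(G)$-invariant scalar product; an example is $\mathbb T^2\rtimes\Z$ for a hyperbolic automorphism. This is why we conclude with Theorem \ref{theo:G} rather than with \cite{MZ}.

\section{Examples}\label{sec:examples}

\subsection{A linear action with non-compact quotients}

Let the circle $K$ act on $M=\C^2$ with moment map $\Phi=\frac12(|z_1|^2-|z_2|^2)$. No level set is compact, so neither side of Theorem \ref{theo:old} is defined. The map $(\Phi,z_1z_2)$ is a homeomorphism from $M/K$ to $\R\times\C$, and $Z=\Phi^{-1}(0)$. For $\mu>0$ we have $X_\mu/K=[0,\mu]\times\C$. Its two ends are $Z/K$ and $M_\mu$, and each inclusion induces an isomorphism on $\K_0\simeq\Z$. By Proposition \ref{prop:regular}, $\Qb(M_\mu)$ is the Dolbeault class of a plane, which is a generator. Theorem \ref{theo:main} says that $\Qb^\Phi_\mu(M)$, which is computed near the singular cone $Z$, is the same generator.

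\subsection{The role of the set $B_\mu$}\label{sec:sharp}

Let $K=T$, and let $\eta$ be a weight in the interior of $B_\mu$, so that $(\eta,\mu-\eta)>0$. Let $T$ act on $M=\C\setminus\{0\}$ with weight $\eta-\mu$. Take $L=M\times\C_\eta$, with the standard connection. Then
$$
\Phi(z)=\eta+\tfrac12|z|^2(\mu-\eta),
$$
and $\Phi$ is proper over $\tgot\setminus\{\eta\}$. Since $(\Phi,\mu-\eta)>0$, the set $Z$ is empty, and the localized index is $0$. On the other hand, $M_\mu$ is a point, and its stabilizer acts trivially on $\C_{\eta-\mu}$. So $\Qc(M_\mu)=1$, by the formula of \cite[Section 2]{P2} for the quantization of a point.

Thus the equality of Corollary \ref{coro:num} is lost when properness fails over the single point $\eta$. Theorem \ref{theo:main} remains true: $X_\mu/T$ is a half-open interval, whose K-homology vanishes.

\subsection{The hyperbolic plane}

Let $G=\mathrm{PSL}_2(\R)$ act on the hyperbolic plane $M$, and let $\Omega$ be the area form. The group is unimodular, and the action is proper and transitive. The canonical bundle $L=\wedge^{1,0}T^*M$, with the Levi-Civita connection, has curvature $-i\Omega$. So it prequantizes $M$, and (\ref{eq:kostant}) defines an equivariant moment map.

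The stabilizer of a point $m$ is a circle, which acts on $L_m$ by a non-trivial character. Hence $\Phi$ never vanishes, $0$ is a regular value, and $\Qc(M_0)=0$. For the same reason, $L$ has no non-zero invariant section. But the invariant sections of $\wedge^{0,1}T^*M\otimes L=\wedge^{1,1}T^*M$ form the line spanned by $\Omega$. Therefore
$$
\dim(\ker D_L^+)^G-\dim(\ker D_L^-)^G=-1 .
$$
This proves Theorem \ref{theo:landsman}(2). It also disproves \cite[Conjecture 1.2]{HM} as stated, since that conjecture contains Landsman's. The example reflects the classical fact that the discrete series of lowest weight $2$ has the infinitesimal character of the trivial representation. For $L^p$ with $p\ge2$ there is no non-zero invariant section in either degree, in agreement with the asymptotic theorem of \cite{MZ}.

\end{document}
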